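\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{claim}{Claim}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\om}{\overline{\mu}}

\begin{document}

\title{Tightness of the Nordhaus-Gaddum bounds\\ for graph eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Write $\mu_1(G)\ge\cdots\ge\mu_n(G)$ for the adjacency eigenvalues of a graph $G$ of order $n$, and $\overline G$ for its complement. Nikiforov and Yuan proved that if $s\ge2$ and $n\ge15(s-1)$, then
\[
|\mu_s(G)|+|\mu_s(\overline G)|\le n/\sqrt{2(s-1)}-1,
\]
and asked for which $s$ this bound is asymptotically tight. We show that it is tight up to an additive constant for every $s\ne4,6$, and that it is not asymptotically tight for $s=4$. The case $s=6$ remains open. Parallel results hold for the smallest eigenvalues. We also improve the additive term in both bounds for every $s$, which answers a second question of Nikiforov and Yuan in the negative.
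\end{abstract}

\section{Introduction}

A problem of Nordhaus-Gaddum type, named after \cite{NoGa56}, asks for the extrema of $p(G)+p(\overline G)$, where $p$ is a graph parameter and $G$ has given order. Here $p$ will be the modulus of an eigenvalue. As in \cite{NiYu14}, put
\begin{align*}
f_s(n)&=\max_{v(G)=n}|\mu_s(G)|+|\mu_s(\overline G)|,\\
f_{n-s}(n)&=\max_{v(G)=n}|\mu_{n-s+1}(G)|+|\mu_{n-s+1}(\overline G)|.
\end{align*}
The study of these functions was proposed by Nikiforov \cite{Nik07}, who found $f_2(n)$ up to an additive constant. The asymptotics of $f_1(n)$ is due to Terpai \cite{Ter11}. For the other cases, Nikiforov and Yuan \cite{NiYu14} proved that, for $k\ge1$,
\begin{equation}\label{NY}
f_{k+1}(n)\le\frac{n}{\sqrt{2k}}-1\quad(n\ge15k),\qquad
f_{n-k}(n)\le\frac{n}{\sqrt{2k}}+1\quad(n\ge4^k).
\end{equation}
They showed that these bounds are asymptotically tight if $k$ is a power of $2$, suggested that the same may hold for all $k$, and raised the following problem.\medskip

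\emph{For which $k$ do $f_{k+1}(n)/n$ and $f_{n-k}(n)/n$ tend to $1/\sqrt{2k}$?}\medskip

Two sufficient conditions have been found since. Nikiforov \cite{Nik15} introduced the class $\mathbb S_k$ of symmetric $(-1,1)$-matrices of rank $k$ whose nonzero singular values are all equal, and proved tightness whenever $\mathbb S_k\ne\varnothing$. He showed that $\mathbb S_k$ is nonempty if $k$ is a square, and empty if $k$ is odd and not a square. Tightness also follows from the existence of a symmetric Hadamard matrix of order $2k$; see Brooks, Linz and Lu \cite{BLL24} and Agarwal et al.\ \cite{Aga26}. Neither condition can hold for an odd nonsquare $k$. For even $k$ one runs into the existence problem for symmetric Hadamard matrices, which is open already at order $428$ \cite{Dok26}.

Our main result needs no such condition.

\begin{theorem}\label{tmain}
If $k\ge1$ and $k\ne3,5$, then
\[
f_{k+1}(n)=\frac{n}{\sqrt{2k}}+O(1)\qquad\text{and}\qquad f_{n-k}(n)=\frac{n}{\sqrt{2k}}+O(1).
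\]
\end{theorem}

The new ingredient is a step from $k$ to $k+5$, which uses blow-ups with irrational proportions. Six small Hadamard matrices are enough to start the induction.

The value $k=3$ is a true exception.

\begin{theorem}\label{tthree}
There is an $\varepsilon>0$ such that, for all sufficiently large $n$,
\[
f_4(n)\le\Bigl(\frac1{\sqrt6}-\varepsilon\Bigr)n\qquad\text{and}\qquad f_{n-3}(n)\le\Bigl(\frac1{\sqrt6}-\varepsilon\Bigr)n.
\]
\end{theorem}

Thus the problem above is solved for every $k$ except $k=5$, which we could not decide.

The bounds (\ref{NY}) can also be sharpened for all $k$, with the same restrictions on $n$.

\begin{theorem}\label{tup}
If $k\ge1$, then
\[
f_{k+1}(n)\le\sqrt{\frac{n(n-1)}{2k}}-1\quad(n\ge15k),\qquad
f_{n-k}(n)\le\sqrt{\frac{n(n-1)}{2k}}+1\quad(n\ge4^k).
\]
\end{theorem}

The second problem in \cite{NiYu14} asks whether, in the tight cases, the additive terms $-1$ and $+1$ in (\ref{NY}) are exact in the limit. Theorem \ref{tup} shows that they never are. For large $n$ one can go a little further.

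\begin{theorem}\label{tup2}
If $k\ge1$ is fixed and $n\to\infty$, then
\[
f_{k+1}(n)\le\frac{n-1}{\sqrt{2k}}-1+o(1)\qquad\text{and}\qquad f_{n-k}(n)\le\frac{n-1}{\sqrt{2k}}+1+o(1).
\]
For $k=1$ and $4\mid n$, equality holds in both.
\end{theorem}

Theorems \ref{tthree}--\ref{tup2} are proved in Section \ref{sup}, and Theorem \ref{tmain} in Section \ref{slow}; the two sections can be read independently. Section \ref{scon} gives consequences for spreads and singular values.

\section{Proofs of the upper bounds}\label{sup}

We abbreviate $\mu_i=\mu_i(G)$ and $\om_i=\mu_i(\overline G)$. The all-ones matrix is $J$, and $\|\cdot\|$ is the Frobenius norm of a matrix.

\subsection{Some useful observations}

Let $A$ and $\overline A$ be the adjacency matrices of $G$ and $\overline G$, and let $\theta_1\ge\cdots\ge\theta_n$ be the eigenvalues of $S=A-\overline A$. Note that $\sum\theta_i^2=n(n-1)$. For $n\ge2k$, set
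\[
\Delta_k=\Delta_k(G)=\tfrac12(\theta_k-\theta_{n-k+1}),\qquad L=\sqrt{n(n-1)/k}.
\]
For $i\le k$ we have $\theta_i-\theta_{n-i+1}\ge2\Delta_k\ge0$, and so
\begin{equation}\label{delta}
2k\Delta_k^2\le\sum_{i=1}^k(\theta_i^2+\theta_{n-i+1}^2)\le n(n-1).
\end{equation}

\begin{lemma}\label{lred}
If $n\ge15k$, then $|\mu_{k+1}|+|\om_{k+1}|\le\max\{\Delta_k-1,\,0.52L\}$. If $n\ge4^k$, then $|\mu_{n-k+1}|+|\om_{n-k+1}|\le\Delta_k+1$.
\end{lemma}

\begin{proof}
Since $2A=J-I+S$ and $2\overline A=J-I-S$, Weyl's inequalities give
\begin{equation}\label{weyl}
\theta_i-1\le2\mu_i\le\theta_{i-1}-1,\qquad-\theta_{n-i+1}-1\le2\om_i\le-\theta_{n-i+2}-1,
\end{equation}
where the upper bounds require $i\ge2$.

Let $n\ge15k$. If $\mu_{k+1}$ and $\om_{k+1}$ are nonnegative, their sum is at most $\Delta_k-1$. If both are negative, the sum of their moduli is at most $1+(\theta_{n-k}-\theta_{k+1})/2\le1$. Otherwise, say $\mu_{k+1}\ge0>\om_{k+1}$. Then the sum of the moduli is at most $(x+y)/2$, where $x=\max\{\theta_k,0\}$ and $y=\max\{\theta_{n-k},0\}$. As $kx^2+(n-2k)y^2\le n(n-1)$, the Cauchy-Schwarz inequality gives $(x+y)/2\le\frac12\sqrt{14/13}\,L<0.52L$.

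If $n\ge4^k$, then $\mu_{n-k+1}\le0$ and $\om_{n-k+1}\le0$, by Ramsey's theorem and interlacing \cite[Section 2.1]{NiYu14}. Now use the lower bounds in (\ref{weyl}).
\end{proof}

Let $D=\operatorname{diag}(1,1,1,-1,-1,-1)$. Call $u_1,\dots,u_N\in\mathbb R^6$ a \emph{sign frame}, with weights $y_1,\dots,y_N>0$, if
\begin{equation}\label{frame}
\sum_iy_iu_iu_i^T=I\qquad\text{and}\qquad u_i^TDu_j=\pm1/\sqrt6\quad\text{for all }i,j,
\end{equation}
the case $i=j$ included.

\begin{lemma}\label{lcomp}
If $\Delta_3(G)/n\to1/\sqrt6$ along a sequence of graphs of order $n\to\infty$, then a sign frame exists.
\end{lemma}

\begin{proof}
Let the columns of the $n\times6$ matrix $Y$ be orthonormal eigenvectors of $S$ to $\theta_1,\theta_2,\theta_3,\theta_{n-2},\theta_{n-1},\theta_n$, and put $T=(n/\sqrt6)YDY^T$. Then
\[
\|S-T\|^2\le n(n-1)+n^2-2(n/\sqrt6)\cdot6\Delta_3=o(n^2).
\]
Let $\nu_n$ be the uniform distribution on the $n$ rows of $\sqrt{n/6}\,Y$. We have
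\[
6\int uu^T\,d\nu_n=I,\qquad\iint\bigl(\sqrt6\,|u^TDv|-1\bigr)^2d\nu_n(u)\,d\nu_n(v)\to0.
\]
By the first relation, a subsequence converges weakly to a probability measure $\nu$. Integrals of nonnegative continuous functions are lower semicontinuous under weak convergence. Hence $P=6\int uu^Td\nu$ satisfies $P\preceq I$, and $u^TDv=\pm1/\sqrt6$ for all $u,v$ in the support $X$ of $\nu$. It follows that $6=\tr(PDPD)\le\tr P$, and so $P=I$.

In particular, $X$ contains a basis $e_1,\dots,e_6$. A vector $u\in X$ is determined by the signs of the numbers $u^TDe_i$. Thus $X$ is finite, and it is a sign frame with weights $6\nu(\{u\})$.
\end{proof}

\subsection{Sign frames}

\begin{theorem}\label{tframe}
There is no sign frame.
\end{theorem}

\begin{proof}
Assume the contrary, and take a sign frame with $N$ minimal. We may negate any $u_i$ when convenient.

\medskip\noindent\emph{Basic properties.}
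By (\ref{frame}), $|u_i|^2=|Du_i|^2=\frac16\sum_jy_j$. Taking the trace in (\ref{frame}), we get $|u_i|=1$ and $\sum y_j=6$. From $1=\sum_jy_j\langle u_i,u_j\rangle^2$ we see that $y_i\le1$, with equality exactly when $u_i$ is orthogonal to all other $u_j$.

The matrices $u_iu_i^T$ are linearly independent, for otherwise we could shift the weights until one of them vanishes. In particular, no two $u_i$ are parallel. Every matrix $Z$ in the span of the $N-1$ differences $u_iu_i^T-u_1u_1^T$ satisfies $\tr(ZDZD)=0$. In terms of its $3\times3$ blocks this says that $\|Z_{11}\|^2+\|Z_{22}\|^2=2\|Z_{12}\|^2$. So $Z\mapsto Z_{12}$ is injective on the span, and $N\le10$.

Define linear functionals $g_j(v)=\sqrt6\,v^TDu_j$. Then
\begin{equation}\label{inner}
g_j(u_i)=\pm1,\qquad\langle v,v'\rangle=\frac16\sum_jy_jg_j(v)g_j(v').
\end{equation}
The map $\phi:g_j\mapsto u_j$ extends to a linear isomorphism from the dual space onto $\mathbb R^6$, and
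\begin{equation}\label{symm}
g(\phi h)=h(\phi g)\quad\text{for all functionals }g,h.
\end{equation}
Give the dual space the inner product for which $\phi$ is an isometry; this is $1/6$ of the usual one. Whatever we prove about the vectors $u_j$ then holds also for the functionals $g_j$.

For a $6$-set $B$ of indices, let $\delta_B\le1$ be the Gram determinant of $\{u_i:i\in B\}$, and put $m_B=27\delta_B/4$. The matrix $[g_j(u_i)]_{i\in B,\,j\in B'}$ has determinant $\pm216\sqrt{\delta_B\delta_{B'}}$. This is a multiple of $32$, since the matrix has order $6$ and entries $\pm1$. Thus $m_B\in\{0,1,\dots,6\}$, and $m_Bm_{B'}$ is always a square. Consequently, either all nonzero $m_B$ are equal, or the nonzero values are exactly $1$ and $4$. Also $N>6$, since $N=6$ would force $\delta_B=1$.

We shall use the two sides of the Kiefer-Wolfowitz equivalence \cite{KiWo60}, in the following form.
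\begin{itemize}
\item[(A)] If $z_i\ge0$ and $\sum z_i=6$, then $\sum_B\delta_B\prod_{i\in B}z_i\le1$, with equality if and only if $z=y$.
\item[(B)] If $Q$ is a positive semidefinite quadratic form with $Q(u_i)=1$ for all $i$, then its Gram determinant on a basis $B$ is at most $\delta_B$. Equality holds only if $Q(v)=|v|^2$.
\end{itemize}
Both follow from the AM-GM inequality. The sum in (A) is the determinant of $\sum z_iu_iu_i^T$, which has trace $6$. In (B) we have $\tr Q=\sum y_iQ(u_i)=6$.

\begin{claim}
If $m_B\ge4$ and $j\notin B$, then $u_j$ is not an integer combination of the basis $B$.
\end{claim}

Suppose that it is. Since $m_B$ is maximal, Cramer's rule shows that the coefficients are $0$ or $\pm1$. Applying $g_1$, we see that an odd number of them are nonzero, hence at least three. Put $z_i=3/4$ on $u_j$ and on three basis vectors with nonzero coefficients, and $z_i=1$ on the other three basis vectors. The sum in (A) is at least $4(3/4)^3\delta_B\ge1$, so $z=y$.

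Thus $N=7$, and the three vectors $u,u',u''$ of weight $1$ are pairwise orthogonal. By (\ref{inner}), $0=\sum y_ig_i(u)g_i(u')=\frac34a+b$, where $a$ is a sum of four signs and $b$ is a sum of three signs. This forces $(a,b)=\pm(4,-3)$. Hence, up to an overall sign, $(g_i(u'))_i$ is obtained from $(g_i(u))_i$ by negating the three entries of weight $1$. The same holds for $u''$, so $u'=\pm u''$. This contradiction proves the Claim.

\medskip\noindent\emph{Case 1: all nonzero $m_B$ are equal to the same $m$.}
By Cramer's rule all coordinates in any basis are $0$ or $\pm1$. So the Claim gives $m\le3$, and by (A),
\begin{equation}\label{Om}
\Omega:=\sum_{\text{bases }B}\ \prod_{i\in B}y_i=\frac{27}{4m}\in\{2.25,\ 3.375,\ 6.75\}.
\end{equation}

The matroid of the vectors $u_i$ is regular. Its circuits have even size, as one sees by applying $g_1$, and so they have size at least $4$. By (\ref{frame}), a coloop is orthogonal to all other vectors and has weight $1$. Delete the coloops, and let the remaining matroid $\mathcal M$ have $p$ elements, rank $r$, and $\tau$ bases. Then $r\le6$ and $1\le p-r\le4$.

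Let $\ell_i$ be the proportion of the bases of $\mathcal M$ that contain $i$, and let $\lambda$ be the mean of the $r$ largest $\ell_i$. We claim that
\begin{equation}\label{two}
\tau(r/p)^r\le\Omega\le\tau\lambda^r.
\end{equation}
The first inequality is (A) with equal weights on $\mathcal M$. For the second, work in the span of $\mathcal M$ and put $T=\sum_{i\in\mathcal M}u_iu_i^T$. The Cauchy-Binet formula gives $\ell_i=u_i^TT^{-1}u_i$ and
\[
\frac\Omega\tau=\det\Bigl(T^{-1}\sum_{i\in\mathcal M}y_iu_iu_i^T\Bigr)\le\Bigl(\frac1r\sum_{i\in\mathcal M}y_i\ell_i\Bigr)^r\le\lambda^r,
\]
since $y_i\le1$ and $\sum_{i\in\mathcal M}y_i=r$.

By a theorem of Tutte \cite{Tut59}, a regular matroid is cographic unless it has $M(K_5)$ or $M(K_{3,3})$ as a minor. The first has corank $6$, so it is not a minor of $\mathcal M$. If the second were a proper minor, it would be $\mathcal M/i$ for some $i$, and a circuit through $i$ would give an odd cycle in $K_{3,3}$.

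Hence either $\mathcal M=M(K_{3,3})$, or $\mathcal M$ is the bond matroid of a connected loopless multigraph $\Gamma$. In the latter case $\Gamma$ has $v=p-r+1\le5$ vertices and $p\le v+5$ edges, and all its edge cuts are even and of size at least $4$. These multigraphs are easily listed.
\begin{itemize}
\item If $v=2$, then $p=4$ or $p=6$.
\item If $v=3$, the edge multiplicities are $(2,2,2)$, $(1,3,3)$, $(2,2,4)$ or $(0,4,4)$.
\item If $v=4$ and $p=8$, then $\Gamma$ is $4$-regular, and the three perfect matchings of $K_4$ have multiplicities $(2,2,0)$ or $(2,1,1)$.
\item If $v=4$ and $p=9$, the degrees are $6,4,4,4$. The multiplicities among the vertices of degree $4$ are $(1,1,1)$ or $(2,1,0)$, and they determine $\Gamma$.
\item If $v=5$, then $\Gamma$ is $4$-regular and no multiplicity exceeds $2$. Each vertex lies in as many double edges as nonadjacent pairs. These two kinds of pairs together form the empty graph, a $4$-cycle, two triangles with a common vertex, or $K_5$. Each option gives one multigraph, with $0$, $2$, $3$ or $5$ double edges, respectively.
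\end{itemize}
Here $\tau$ is the number of spanning trees of $\Gamma$, and $\tau\ell_i$ is the number of those that avoid the edge $i$. The table gives these numbers and the bounds (\ref{two}), rounded outwards. We write $a^{[b]}$ for $b$ copies of $a$.
\[
\begin{array}{l|c|c|l|c}
&r&\tau&\tau\ell_i&\Omega\text{ lies in}\\\hline
v=2,\ p=4&3&4&3^{[4]}&[1.68,1.69]\\
v=2,\ p=6&5&6&5^{[6]}&[2.41,2.42]\\
v=3,\ (2,2,2)&4&12&8^{[6]}&[2.37,2.38]\\
v=3,\ (1,3,3)&5&15&11^{[6]},9&[2.78,3.19]\\
v=3,\ (2,2,4)&6&20&16^{[4]},14^{[4]}&[3.55,4.07]\\
v=3,\ (0,4,4)&6&16&12^{[8]}&[2.84,2.85]\\
v=4,\ p=8,\ (2,2,0)&5&32&20^{[8]}&[3.05,3.06]\\
v=4,\ p=8,\ (2,1,1)&5&36&24^{[4]},21^{[4]}&[3.43,4.18]\\
v=4,\ p=9,\ (1,1,1)&6&50&35^{[6]},30^{[3]}&[4.38,5.89]\\
v=4,\ p=9,\ (2,1,0)&6&44&32^{[3]},29^{[4]},28,24&[3.86,4.89]\\
v=5,\ \text{no double edges}&6&125&75^{[10]}&[5.83,5.84]\\
v=5,\ 2\text{ double edges}&6&105&69^{[4]},61^{[4]},55^{[2]}&[4.89,6.68]\\
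v=5,\ 3\text{ double edges}&6&96&64^{[2]},60^{[4]},52^{[4]}&[4.47,6.53]\\
v=5,\ 5\text{ double edges}&6&80&48^{[10]}&[3.73,3.74]\\
\mathcal M=M(K_{3,3})&5&81&45^{[9]}&[4.28,4.29]
\end{array}
\]
No interval contains a value allowed by (\ref{Om}), so Case 1 is impossible.

\medskip\noindent\emph{Case 2: the nonzero $m_B$ are $1$ and $4$.}
Call a basis \emph{large} if $m_B=4$, that is, if $\delta_B=16/27$. Fix a large basis $e_1,\dots,e_6$. By Cramer's rule, the coordinates of the other vectors lie in $\{0,\pm\frac12,\pm1\}$, and so do the $2\times2$ minors formed from the coordinates of two such vectors. By the Claim, each of these vectors has a coordinate $\pm\frac12$. The set $H$ of positions of such coordinates is the same for all of them, since otherwise some minor would be an odd multiple of $\frac14$.

Apply $g_j$ to a vector outside the basis. We find that a fixed signed sum $\frac12\sum_{i\in H}\pm g_j(e_i)$ is an integer whose parity does not depend on $j$. Hence $|H|$ is even, and $\prod_{i\in H}g_j(e_i)$ does not depend on $j$. If $|H|=2$, two basis vectors would be parallel. So $|H|=6$ or $|H|=4$.

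\medskip\noindent\emph{Case 2a: $|H|=6$.}
Let $\mathcal E$ consist of the $16$ vectors in $\{\pm1\}^6$ with an even number of negative entries, taken up to sign. Distinct members of $\mathcal E$ have inner product $\pm2$, and $\sum_{c\in\mathcal E}cc^T=16I$. Negating $e_1$ if necessary, we may assume that $\hat g_j=(g_j(e_1),\dots,g_j(e_6))^T\in\mathcal E$ for all $j$.

The $t=N-6\le4$ vectors outside the basis have coordinate vectors $c_1/2,\dots,c_t/2$, where $c_i\in\{\pm1\}^6$. Since $c_i^T\hat g_j=\pm2$, the $c_i$ belong to $\mathcal E$. Let $Q$ be the form whose Gram matrix on the basis is
\[
F=\frac1{16-t}\Bigl(16I-\sum_{i=1}^tc_ic_i^T\Bigr),
\]
the mean of $cc^T$ over the other $16-t$ members of $\mathcal E$. Then $Q(u_i)=1$ for all $i$. Writing $[c_i^Tc_j]=6I+2R$, where $R$ has zero diagonal and off-diagonal entries $\pm1$, we get
\[
\det F=\Bigl(\frac{16}{16-t}\Bigr)^68^{-t}\det(5I-R).
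\]
Up to switching, the possible values of $\det(5I-R)$ are $5$ for $t=1$; $24$ for $t=2$; $108,112$ for $t=3$; and $432,480,512$ for $t=4$. Thus $\det F>0.73$ if $t\le3$, and $\det F\ge16/27$ if $t=4$.

By (B), $t=4$ and $Q(v)=|v|^2$. Now (\ref{inner}) gives $F=\frac16\sum y_j\hat g_j\hat g_j^T$. The $16$ matrices $cc^T$ are linearly independent, as their Gram matrix is $32I+4J$. So the $\hat g_j$ run through $12$ members of $\mathcal E$, contradicting $N=10$.

\medskip\noindent\emph{Case 2b: $|H|=4$, say $H=\{1,2,3,4\}$.}
The vectors $(g_j(e_1),\dots,g_j(e_4))$ have a constant product of entries. So, up to sign, they take four pairwise orthogonal values. Hence the dual space has a basis $\gamma_1,\dots,\gamma_4,\rho_1,\rho_2$ such that, after changes of sign, every $g_j$ is a vertex of one of the four squares
\[
\{\gamma_i\pm\rho_1\pm\rho_2\},\qquad i=1,2,3,4.
\]
Let $V_i$ be the set of those $g_j$ that lie in the $i$th square.

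A basis chosen from the $g_j$ meets all four squares. Its determinant with respect to $\gamma_1,\dots,\rho_2$ is, up to sign, the determinant of two differences within squares. Each difference is a side $\pm2\rho_a$ or a diagonal $\pm2\rho_1\pm2\rho_2$. The determinant is $\pm8$ for two nonparallel diagonals, which must then come from different squares, and is $\pm4$ for any other basis. So the large bases are those with determinant $\pm8$, and we may assume that
\[
\gamma_3\pm(\rho_1+\rho_2)\in V_3,\qquad\gamma_4\pm(\rho_1-\rho_2)\in V_4.
\]
If $V_1$ or $V_2$ contained two opposite vertices, one of them would be an integer combination of a large basis containing the other, contrary to the Claim. Hence, for $i=1,2$, the set $V_i$ lies in a side $\{\beta_i\pm\rho_{a(i)}\}$ with midpoint $\beta_i$.

Let $Q$ be the form for which $\beta_1,\beta_2,\gamma_3,\gamma_4,\rho_1,\rho_2$ are orthogonal and
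\[
Q(\rho_a)=x_a,\qquad Q(\beta_i)=1-x_{a(i)},\qquad Q(\gamma_3)=Q(\gamma_4)=1-x_1-x_2.
\]
Then $Q(g_j)=1$ for all $j$, and the Gram determinant of $Q$ on a large basis is
\[
64\,x_1x_2(1-x_1-x_2)^2(1-x_{a(1)})(1-x_{a(2)}).
\]
If the two sides can be chosen parallel, say $a(1)=a(2)=1$, then $x_1=1/6$ and $x_2=1/3$ give $50/81>16/27$, contrary to (B). So we may assume that $V_i=\{\beta_i\pm\rho_i\}$ for $i=1,2$. Take
\[
x_1=x_2=\alpha:=(3-\sqrt3)/6,\qquad\text{so that}\quad\alpha(1-\alpha)=\tfrac16,\quad(1-2\alpha)^2=\tfrac13.
\]
The determinant is now exactly $16/27$. By (B), $Q$ is the squared norm of the dual space.

The dual basis $\beta_1^*,\beta_2^*,\gamma_3^*,\gamma_4^*,\rho_1^*,\rho_2^*$ of $\mathbb R^6$ is therefore orthogonal. From $|h^*|^2=1/(6Q(h))$ we get
\[
|\beta_i^*|^2=\alpha,\qquad|\gamma_i^*|^2=\tfrac12-\alpha,\qquad|\rho_i^*|^2=1-\alpha.
\]
In each of the pairs $(\beta_1,\rho_1)$, $(\beta_2,\rho_2)$, $(\gamma_3,\rho_1+\rho_2)$, $(\gamma_4,\rho_1-\rho_2)$, one functional vanishes on a given $u_j$ and the other takes the value $\pm1$. So every $u_j$ has one of the three forms
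\[
\pm\rho_1^*\pm\beta_2^*,\qquad\pm\rho_2^*\pm\beta_1^*,\qquad\pm\beta_1^*\pm\beta_2^*\pm\gamma_3^*\pm\gamma_4^*.
\]

Consider the frame vectors $u=\phi(\beta_1+\rho_1)$ and $u'=\phi(\beta_1-\rho_1)$. Their inner product is $1-2\alpha$, whereas vectors of different forms have inner product $0$ or $\pm\alpha$. So $u$ and $u'$ have the same form. Since $\phi\rho_1=(u-u')/2$ has squared length $\alpha$, it must be $\pm\beta_a^*$ for some $a$. Likewise $\phi\rho_2=\pm\beta_b^*$, and $\{a,b\}=\{1,2\}$.

As $u$ and $u'$ are orthogonal to $\phi\rho_2$, they have the form $\pm\rho_b^*\pm\beta_a^*$. Therefore $\phi\beta_1=\pm\rho_b^*$. But now $\beta_1(\phi\rho_1)\ne0$ exactly when $a=1$, while $\rho_1(\phi\beta_1)\ne0$ exactly when $b=1$. This contradicts (\ref{symm}) and proves Theorem \ref{tframe}.
\end{proof}

\subsection{Proofs}

\begin{proof}[\textbf{Proof of Theorem \ref{tthree}}]
By (\ref{delta}), Lemma \ref{lcomp} and Theorem \ref{tframe},
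\begin{equation}\label{d3}
\limsup_{n\to\infty}\ \max_{v(G)=n}\Delta_3(G)/n<1/\sqrt6.
\end{equation}
Since also $0.52/\sqrt3<1/\sqrt6$, Lemma \ref{lred} completes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{tup}}]
By (\ref{delta}), $\Delta_k\le L/\sqrt2$. If $n\ge15k$, then $L>14$, and so $0.52L<L/\sqrt2-1$. Now apply Lemma \ref{lred}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{tup2}}]
Write $S=S'+S''$, where $S'$ is the part of the spectral decomposition of $S$ that belongs to its $k$ largest and $k$ smallest eigenvalues. Fix $q>2k$. By Ramsey's theorem, all but at most $4^q$ vertices can be covered by disjoint $q$-sets, each of which is a clique or an independent set.

On such a set $S$ restricts to $\pm(J-I)$, whose singular values are all at least $1$, while $S'$ restricts to a matrix of rank at most $2k$. By the Eckart-Young theorem, the corresponding block of $S''$ has squared norm at least $q-2k$. Hence $\|S''\|^2\ge(n-4^q)(1-2k/q)$. As $q$ is arbitrary, (\ref{delta}) gives
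\[
2k\Delta_k^2\le n(n-1)-\|S''\|^2\le(n-1)^2+o(n).
\]
Both bounds now follow from Lemma \ref{lred}.

For $k=1$ and $n=4t$, use the known blow-up of the path on four vertices (see \cite{Nik07,BLL24}): replace its ends by cliques and its inner vertices by independent sets, all of size $t$. On the vectors with values $(x,y,-y,-x)$ on the four parts, $S$ acts by the matrix
\[
\begin{bmatrix}2t-1&2t\\2t&1-2t\end{bmatrix},
\]
with eigenvalues $\pm\theta$, where $\theta>(n-1)/\sqrt2$. So both $G$ and $\overline G$ have eigenvalues $(\pm\theta-1)/2$ with eigenvectors of zero sum. The largest eigenvalue of a graph has a nonnegative eigenvector. Hence $f_2(n)\ge\theta-1$ and $f_{n-1}(n)\ge\theta+1$.
\end{proof}

\section{Lower bounds on $f_s(n)$ and $f_{n-s}(n)$}\label{slow}

A \emph{kernel} is a symmetric function $K:X\times X\to\{-1,1\}$ on a finite probability space $(X,w)$; points of measure zero are discarded. Its eigenvalues are those of the operator
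\[
h\mapsto\sum_yK(\cdot,y)h(y)w(y)
\]
on $L^2(w)$, or equivalently of the matrix $[\sqrt{w(x)w(y)}\,K(x,y)]$.

Call $K$ \emph{$d$-flat} if it has exactly $d$ nonzero eigenvalues, each equal to $\pm1/\sqrt d$. Call it \emph{balanced} if half of its nonzero eigenvalues are positive. The $d$-flat kernels with uniform measure form Nikiforov's class $\mathbb S_d$. For us it is essential that $w$ may be irrational.

The first lemma is a weighted version of the blow-up used in \cite{Nik15}.

\begin{lemma}\label{lblow}
Let $\kappa_1,\dots,\kappa_d$ be the nonzero eigenvalues of a kernel. For every large even $n$ there is a graph $G$ of order $n$ such that, up to an error $O(1)$ in each eigenvalue, the spectra of $G$ and $\overline G$ are
\[
\tfrac n2,\ \tfrac n2\kappa_1,\dots,\tfrac n2\kappa_d,\ 0,\dots,0\qquad\text{and}\qquad\tfrac n2,\ -\tfrac n2\kappa_1,\dots,-\tfrac n2\kappa_d,\ 0,\dots,0.
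\]
\end{lemma}

\begin{proof}
Choose positive integers $n_x=nw(x)/2+O(1)$ with sum $n/2$. Let $M_0$ be obtained from $K$ by repeating row and column $x$ exactly $n_x$ times. Apart from zeros, $M_0$ has the same eigenvalues as the matrix with entries
\[
\sqrt{n_xn_y}\,K(x,y)=\tfrac n2\sqrt{w(x)w(y)}\,K(x,y)+O(1).
\]
So the matrix
\[
M=\begin{bmatrix}M_0&-M_0\\-M_0&M_0\end{bmatrix}
\]
has zero row sums, and its eigenvalues are $n\kappa_i+O(1)$ and $O(1)$. Setting the diagonals of $(J+M)/2$ and $(J-M)/2$ to zero, we obtain the adjacency matrices of a graph and its complement. This moves each eigenvalue by at most $1$.
\end{proof}

The next lemma is the main step; Theorem \ref{tmain} needs only the case $l=1$. Filling blocks with rank-one sign patterns is an idea of Kharaghani \cite{Kha85}, which was used in \cite{Nik15} to construct matrices in $\mathbb S_{s^2}$. Here one further term, $a\otimes b+b\otimes a$, provides a continuous parameter with which the eigenvalues can be equalized.

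\begin{lemma}\label{lstep}
Let $l\ge1$ and $d=d_0+8l+2$, and suppose that
\begin{equation}\label{cond}
t:=\sqrt{d_0/d}\ge\frac{4l-1}{4l+3}.
\end{equation}
If there is a $d_0$-flat kernel $K_0$, then there is a $d$-flat kernel $K$. If $K_0$ is balanced, so is $K$.
\end{lemma}

\begin{proof}
Put
\[
c=1-t,\qquad u=\frac{4t-(4l-1)c}{4(4l+1)}.
\]
By (\ref{cond}), $0\le u\le t$.

Form a probability space from the following disjoint parts:
\begin{itemize}
\item two copies $U$ and $O$ of the space of $K_0$, scaled to have total measures $u$ and $t-u$;
\item points $C_j$, $j\in\mathbb Z_{4l}$, each of measure $c/(4l)$.
\end{itemize}
Take its product with $\{\pm1\}^{8l+1}$, which provides independent uniform signs $\varepsilon$, $\xi_j$, $\eta_j$ $(j\in\mathbb Z_{4l})$. We keep the names $U$, $O$, $C_j$ for the corresponding subsets of the product, and write $C=\bigcup C_j$. Define the functions
\begin{align*}
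a&=\varepsilon\,1_C,&b&=\varepsilon\Bigl(1_U+\frac12\sum_j(-1)^j1_{C_j}\Bigr),\\
a_j&=\xi_j1_{C_j},&b_j&=\eta_j\bigl(1_O+1_{C_{j+1}}+1_{C_{j+3}}+\cdots+1_{C_{j+2l-1}}\bigr).
\end{align*}
Let $\widetilde K_0$ be given by $K_0$ on $(U\cup O)^2$, and let it be zero elsewhere. With $(g\otimes h)(x,y)=g(x)h(y)$, set
\begin{equation}\label{K}
K=\widetilde K_0+(a\otimes b+b\otimes a)+\sum_j(a_j\otimes b_j+b_j\otimes a_j).
\end{equation}

We first check that $K$ takes only the values $\pm1$. The term $a\otimes b+b\otimes a$ equals $\pm1$ on $C\times U$, on $U\times C$, and on $C_i\times C_j$ with $i-j$ even. It vanishes elsewhere. The terms of the last sum equal $\pm1$ on their supports. These supports cover $C\times O$ and $O\times C$ exactly once. They also cover each $C_i\times C_j$ with $i-j$ odd exactly once, because exactly one of $i-j$ and $j-i$ lies in $\{1,3,\dots,2l-1\}$ modulo $4l$. They cover nothing else. Thus at every pair $(x,y)$ exactly one term of (\ref{K}) is nonzero, and $K$ is a kernel.

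Next we find the spectrum. We have
\[
\langle a,b\rangle=\frac12\sum_j(-1)^j\frac c{4l}=0.
\]
Any other two of the functions $a,b,a_j,b_j$ are orthogonal, since they carry independent signs. All of them are orthogonal to the range of $\widetilde K_0$, which consists of functions that do not depend on the signs.

Therefore the nonzero eigenvalues of $K$ are those of $\widetilde K_0$, together with $\pm\|a\|_2\|b\|_2$ and $\pm\|a_j\|_2\|b_j\|_2$ for $j\in\mathbb Z_{4l}$. Those of $\widetilde K_0$ are $t$ times those of $K_0$, so they equal $\pm t/\sqrt{d_0}=\pm1/\sqrt d$. Moreover,
\[
\|a\|_2^2\|b\|_2^2=c\Bigl(u+\frac c4\Bigr),\qquad\|a_j\|_2^2\|b_j\|_2^2=\frac c{4l}\Bigl(t-u+\frac c4\Bigr).
\]
By the choice of $u$, both numbers are equal to
\[
\frac{c(c+2t)}{8l+2}=\frac{1-t^2}{8l+2}=\frac1d.
\]
So $K$ is $d$-flat, and it has $4l+1$ more eigenvalues of each sign than $K_0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{tmain}}]
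A symmetric Hadamard matrix of order $d$ and trace zero is a balanced $d$-flat kernel for the uniform measure. For $d=2,4,8,16$, take the Kronecker powers of $\left[\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right]$. For $d=12,20$, use Paley's symmetric Hadamard matrices \cite{Pal33}, which exist for all orders $2(q+1)$ with $q\equiv1\pmod4$ a prime power. These two have trace zero because $\sqrt{12}$ and $\sqrt{20}$ are irrational.

For $l=1$, condition (\ref{cond}) reads $49d_0\ge9(d_0+10)$, which holds for all $d_0\ge3$. So Lemma \ref{lstep} allows us to add $10$ repeatedly to each of $4,8,12,16,20$. These numbers represent all even residues modulo $10$. Hence a balanced $2k$-flat kernel exists for every $k\ne3,5$.

For even $n$, Lemma \ref{lblow} now gives a graph $G$ of order $n$ with
\begin{equation}\label{low}
\mu_{k+1},\ \om_{k+1}\ge\frac n{2\sqrt{2k}}-O(1),\qquad\mu_{n-k+1},\ \om_{n-k+1}\le-\frac n{2\sqrt{2k}}+O(1).
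\end{equation}
For odd $n$, add a vertex to the graph of order $n-1$; by interlacing, (\ref{low}) still holds. Together with (\ref{NY}), this proves the theorem.
\end{proof}

\section{Concluding remarks}\label{scon}

Brooks, Linz and Lu \cite{BLL24} proved that $\mu_{k+1}(G)-\mu_{n-k+1}(G)\le n/\sqrt{2k}$. By (\ref{low}), this bound too is asymptotically tight for every $k\ne3,5$. It is not tight for $k=3$, by (\ref{d3}), since (\ref{weyl}) gives $\mu_{k+1}-\mu_{n-k+1}\le\Delta_k$.

Nikiforov \cite{Nik15} asked whether $\mathbb S_6$ is empty. It is. A matrix in $\mathbb S_6$ has integer trace, so it would be a balanced $6$-flat kernel, and Lemma \ref{lblow} would then contradict Theorem \ref{tthree}.

In the same paper he proved that the $(d+1)$th largest singular value of a graph of order $n$ is at most $n/(2\sqrt d)$. He asked whether the best possible coefficient of $n$ exceeds $1/(2\sqrt{d+C})$ for some absolute constant $C$. More is true.

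\begin{corollary}
If $d\ge52$, or if $d$ is even and $d\ne6,10$, then the maximum of the $(d+1)$th largest singular value over all graphs of order $n$ is $n/(2\sqrt d)+O(1)$.
\end{corollary}

\begin{proof}
By Lemma \ref{lblow}, adding an isolated vertex if $n$ is odd, it is enough to find a $d$-flat kernel. Even $d$ was treated above. The classes $\mathbb S_9$ and $\mathbb S_{25}$ are nonempty \cite{Nik15}. Lemma \ref{lstep} allows us to add $10$ if $d_0\ge3$, and to add $18$ if $d_0\ge13$. This gives $d=9,19,25,37,43,61$, and then every odd $d\ge53$.
\end{proof}

Two questions remain. Deleting a row and the corresponding column from Paley's matrix of order $12$ leaves a kernel in which each of $\pm\sqrt{12}/11$ has multiplicity at least $5$. By Lemma \ref{lblow} and (\ref{NY}), both $f_6(n)/n$ and $f_{n-5}(n)/n$ lie, up to $o(1)$, between
\[
\sqrt{12}/11=0.3149\ldots\qquad\text{and}\qquad1/\sqrt{10}=0.3162\ldots.
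\]
The upper value is the limit if and only if a balanced $10$-flat kernel exists, because the proof of Lemma \ref{lcomp} works in any even dimension.

\begin{problem}
Is there a balanced $10$-flat kernel?
\end{problem}

For $k=3$, the same deletion from a matrix of order $8$ gives the lower bound $\sqrt8/7=0.4040\ldots$, matching the value listed in \cite{BLL24} for the corresponding spread. Here $1/\sqrt6=0.4082\ldots$, and our proof of Theorem \ref{tthree} gives no explicit $\varepsilon$.

\begin{problem}
Find $\lim_{n\to\infty}f_4(n)/n$.
\end{problem}

\end{document}
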